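\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\restatename}{}
\newtheorem*{restateinner}{\restatename}
\newenvironment{restate}[1]{\renewcommand{\restatename}{Theorem~\ref{#1}}%
\begin{restateinner}[restatement]}{\end{restateinner}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Hardness of\\ Maximum Likelihood Learning of DPPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

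\begin{abstract}
Determinantal point processes (DPPs) model random sets whose elements repel one another, and they are usually fitted to data by maximum likelihood. Grigorescu, Juba, Wimmer and Xie (COLT 2022) proved that on a ground set of size $N$ it is NP-hard to approximate the optimal log-likelihood within a factor $1-O(1/\log^9 N)$.

We give a short proof of their theorem, with the stronger factor $1-c/\log N$ for an absolute constant $c>0$. Apart from textbook facts, it uses only the PCP theorem for \textsc{3SAT}.

The main step is an inequality, valid for every graph, that bounds the optimal log-likelihood in terms of how nearly the graph has an orthogonal representation in $\R^3$. Since the inequality does not involve the degrees, it applies to the usual reduction from \textsc{3SAT} to \textsc{3-Coloring}. No expanders, rank reduction of kernels or spherical trigonometry are needed.
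\end{abstract}

\section{Introduction}

A determinantal point process (DPP) on $[N]=\{1,\dots,N\}$ is the law of a random set $\bY$ such that $\Pr[S\subseteq\bY]=\det(K_S)$ for all $S\subseteq[N]$. The \emph{marginal kernel} $K$ is a real symmetric matrix with $0\preceq K\preceq I$, and $K_S$ is its principal submatrix on $S$. These processes originate in physics~\cite{Mac75} and serve in machine learning as models of diverse subsets~\cite{KT12}.

\paragraph{Maximum likelihood estimation.}
Given a list of observed sets, one would like to find the kernel under which the list is most probable. Kulesza~\cite{Kul12} conjectured that this is NP-hard. Grigorescu, Juba, Wimmer and Xie~\cite{GJWX22} confirmed the conjecture by showing that even a $(1-O(1/\log^9N))$-approximation of the optimal log-likelihood is NP-hard to compute.

\subsection{Our results}

We reprove their theorem by a much shorter argument, which also improves the exponent from $9$ to $1$.

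\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For some constant $c>0$, approximating the optimal DPP log-likelihood of a data set on $N$ elements within a factor $1-c/\log N$ is NP-hard.
\end{theorem}

\subsection{Our approach and techniques}

We keep the encoding of~\cite{GJWX22}: each edge $e=ab$ of a graph becomes a training set $\{a,b,e\}$. A proper $3$-coloring gives a kernel that attains an explicit benchmark value. The task is to show that a kernel close to the benchmark yields a good solution of the original instance.

In~\cite{GJWX22}, such a kernel is first converted into a kernel of rank $3$. This requires locating ``bad'' vectors, replacing them greedily and rescaling the spectrum. The conversion loses a fourth root and needs bounded degree. To keep the degree bounded, the three reference vertices of the coloring reduction are copied many times and tied together by expanders~\cite{BOT02,AC07}. Angular errors must then be tracked along paths of logarithmic length.

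Our observation is that a kernel of rank $3$ is never needed. To decode an assignment it is enough to have unit vectors in $\R^3$ that are nearly orthogonal on an average edge. These vectors need not define a DPP, so a few badly placed ones do no harm, and we simply project all of them. The loss is a factor of $6$, whatever the degrees are (Theorem~\ref{thm:soundness}). A single triple of reference vertices can therefore serve all the clauses. Every clause is then analyzed separately, as a configuration of twelve vectors, and compactness replaces all estimates of angles.

\subsection{Related work}

\paragraph{Learning DPPs.}
The closest work is~\cite{GJWX22}; the proof there is the only earlier one we know. From it we take the encoding, the benchmark, the kernel of Section~\ref{sec:completeness} and the idea of projecting onto the span of one training set. Lemmas~\ref{lem:diagonal} and~\ref{lem:prob} correspond to steps in its Sections~4 and~6, which use matrix perturbation bounds and negative association, respectively. We prove both directly. The scaling argument in Lemma~\ref{lem:diagonal} goes back to Brunel, Moitra, Rigollet and Urschel~\cite{BMRU17} for $L$-ensembles. Anzai and Hino~\cite{AH26} give an exponential-family form of it for target distributions of full support.

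\paragraph{Vector coloring problems.}
Peeters~\cite{Pee96} proved that it is NP-hard to decide whether a graph has an orthogonal representation in three dimensions. Man\v{c}inska and Roberson~\cite{MR18} showed that, for the graphs of a standard reduction from \textsc{3SAT}, such a representation exists only if the graph is $3$-colorable. Our clause gadget is a minor variant of the standard one used in~\cite{BOT02,GJWX22}. The way it forces two vectors to be parallel is the exact case of an estimate in~\cite[Section~7]{GJWX22}. Nearly orthogonal representations also appear in hardness results for matrix completion~\cite{CH25}.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the main theorem and derives it from three statements, which are proved in Sections~\ref{sec:graph}--\ref{sec:soundness}. Section~\ref{sec:discussion} discusses the limits of the argument.

\section{The learning problem and the main hardness result}\label{sec:main}

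\subsection{Preliminaries}

Logarithms are natural, and $S^2$ is the unit sphere in $\R^3$. Graphs may have parallel edges but no loops. We write $\calP_K(X)$ for the probability that the DPP with kernel $K$ equals $X$. By inclusion--exclusion,
\begin{equation}\label{eq:incl}
\calP_K(X)=\sum_{S\subseteq[N]\setminus X}(-1)^{|S|}\det(K_{X\cup S}).
\end{equation}
Thus $\calP_K$ is continuous in $K$. Since the kernels form a compact set, so do the DPPs.

We use one standard fact about DPPs~\cite[Section~2.2]{KT12}. For each positive semidefinite $L$, the distribution that gives $X$ probability proportional to $\det(L_X)$ is a DPP, called an \emph{$L$-ensemble}. If $1$ is not an eigenvalue of $K$, then $\calP_K$ is an $L$-ensemble, with $L=K(I-K)^{-1}$.

\subsection{Maximum likelihood learning of DPPs}

For a training sample $X_1,\dots,X_m\subseteq[N]$, put
\[
\ell(K)=-\frac1m\sum_{t=1}^m\log\calP_K(X_t),\qquad
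\ell^*=\min_K\ell(K),\qquad
p_i=\frac{|\{t: i\in X_t\}|}{m}.
\]
The minimum is attained by compactness, and it is finite because $\ell(I/2)=N\log2$. Following the convention of~\cite{GJWX22}, an \emph{$\alpha$-approximation}, for $0<\alpha<1$, is a number in $[\ell^*,\ell^*/\alpha]$.

\begin{theorem}[Main]\label{thm:main}
There is a constant $c>0$ for which the following problem is NP-hard: given an even integer $N$ and a sample of $N/2$ three-element subsets of $[N]$, compute a $(1-c/\log N)$-approximation of $\ell^*$.
\end{theorem}

For any constant $C$ we have $C/\log^9N\le c/\log N$ once $N$ is large, so this implies the main theorem of~\cite{GJWX22}.

\subsection{Proof of the Main Theorem}

\paragraph{From formulas to graphs.}
We start from the PCP theorem in its usual form.

\begin{theorem}[\cite{AS98,ALMSS98}]\label{thm:pcp}
There is a constant $\eps\in(0,1)$ such that, given a CNF formula with three literals per clause, it is NP-hard to distinguish the case that it is satisfiable from the case that every assignment falsifies at least an $\eps$ fraction of its clauses.
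\end{theorem}

\begin{definition}
The \emph{defect} of a graph $G=(V,E)$ with $m\ge1$ edges is
\[
\defect(G)=\min_{w:V\to S^2}\ \frac1m\sum_{ab\in E}\ip{w_a}{w_b}^2 .
\]
\end{definition}

\begin{theorem}\label{thm:graph}
There is a constant $\eta\in(0,1)$ such that, given a graph $G$ with equally many vertices and edges, it is NP-hard to distinguish the case that $G$ is $3$-colorable from the case that $\defect(G)\ge\eta$.
\end{theorem}

\paragraph{From graphs to training samples.}
The \emph{sample of $G$} has ground set $V\cup E$ and consists of the $m$ sets $X_e=\{a,b,e\}$, one for each edge $e=ab$. Its frequencies are $p_a=\deg(a)/m$ for a vertex $a$ and $p_e=1/m$ for an edge $e$. Write $\ell^*(G)$ for its optimal value, and define the benchmark
\[
\ell_0(G)=-\frac1m\sum_{e=ab\in E}\log(p_ap_bp_e)\ \le\ 3\log m .
\]

\begin{theorem}[Completeness]\label{thm:completeness}
If $G$ is $3$-colorable, then $\ell^*(G)\le\ell_0(G)$.
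\end{theorem}

\begin{theorem}[Soundness]\label{thm:soundness}
Every graph $G$ satisfies $\ell^*(G)\ge\ell_0(G)+\frac16\defect(G)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be an instance of Theorem~\ref{thm:graph} with $m$ vertices and $m$ edges. Its sample consists of $N/2$ triples on $N=2m$ elements. Set $c=\eta/72$, and let $v$ be a $(1-c/\log N)$-approximation of $\ell^*(G)$. If $G$ is $3$-colorable, Theorem~\ref{thm:completeness} gives
\[
v\le\Bigl(1+\frac{2c}{\log N}\Bigr)\ell_0(G)\le\ell_0(G)+6c=\ell_0(G)+\frac{\eta}{12}.
\]
If $\defect(G)\ge\eta$, Theorem~\ref{thm:soundness} gives $v\ge\ell_0(G)+\eta/6$. Since $\ell_0(G)$ can be computed to any fixed accuracy in polynomial time, $v$ distinguishes the two cases.
\end{proof}

\section{Graphs with a large defect -- Proof of Theorem~\ref{thm:graph}}\label{sec:graph}

\paragraph{The graph.}
Let $\phi$ be a formula as in Theorem~\ref{thm:pcp}, with $M$ clauses and no unused variables. The graph $G$ has three reference vertices $T,F,D$ and one vertex for each variable.

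Consider a clause whose literals involve the variables $x_1,x_2,x_3$. Let $(A_j,B_j)=(T,F)$ if the $j$th literal is positive, and $(A_j,B_j)=(F,T)$ if it is negated. The \emph{gadget} of the clause has six new vertices $y_1,y_2,y_3,z_1,z_2,z_3$ and $18$ new edges:
\[
\text{the triangles }TFD\text{ and }z_1z_2z_3,\qquad\text{and}\qquad
Dx_j,\quad x_jy_j,\quad A_jy_j,\quad y_jz_j\quad(j=1,2,3).
\]
An edge that occurs in several gadgets is repeated, so $m=18M$. There are at most $3+9M\le m$ vertices, and we add isolated vertices until there are exactly $m$.

\paragraph{Satisfiable formulas.}
Use $T,F,D$ also as the names of three colors. Give each reference vertex its own color, and color each variable $T$ or $F$ according to a satisfying assignment. In each clause choose a true literal, say the $k$th, so that $x_k$ has color $A_k$. Color $y_k$ with $B_k$ and $z_k$ with $D$. Color the other two $y_j$ with $D$, and the other two $z_j$ with $T$ and $F$. With any colors on the isolated vertices, this is a proper $3$-coloring.

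\paragraph{Formulas far from satisfiable.}
From now on we denote a vertex and its vector by the same symbol.

\begin{lemma}\label{lem:gadget}
There is an absolute constant $\gamma\in(0,1)$ with the following property. Suppose that the vertices of a gadget are given vectors in $S^2$ such that
\begin{equation}\label{eq:false}
|\ip{x_j}{A_j}|\le|\ip{x_j}{B_j}|\qquad(j=1,2,3).
\end{equation}
Then the sum of $\ip ab^2$ over the $18$ edges $ab$ of the gadget is at least $\gamma$.
\end{lemma}

\begin{proof}
There are eight sign patterns for a clause. For each of them, \eqref{eq:false} defines a compact subset of $(S^2)^{12}$, on which the sum is continuous. (A repeated variable just makes some of the twelve vectors equal.) So it suffices to show that the sum is never zero.

Suppose that all $18$ pairs are orthogonal. Since $A_j\perp B_j$, condition~\eqref{eq:false} rules out $x_j=\pm A_j$. Hence $x_j$ and $A_j$ span a plane. Both $D$ and $y_j$ are normal to this plane, so $y_j=\pm D$, and therefore $z_j\perp D$. Now $z_1,z_2,z_3,D$ are four pairwise orthogonal unit vectors in $\R^3$, which is impossible.
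\end{proof}

Suppose that every assignment falsifies at least $\eps M$ clauses, and give the vertices of $G$ arbitrary vectors in $S^2$. Declare a variable $x$ true exactly when $|\ip xT|\ge|\ip xF|$. Each clause falsified by this assignment satisfies~\eqref{eq:false}, so its gadget contributes at least $\gamma$ to the sum over all edges. The gadgets partition the edges, and thus $\defect(G)\ge\eps M\gamma/m=\eps\gamma/18$. This proves Theorem~\ref{thm:graph} with $\eta=\eps\gamma/18$.\qed

\section{A kernel from a coloring -- Proof of Theorem~\ref{thm:completeness}}\label{sec:completeness}

\begin{restate}{thm:completeness}
If $G$ is $3$-colorable, then $\ell^*(G)\le\ell_0(G)$.
\end{restate}

\begin{proof}
Extend a proper coloring $\chi:V\to\{1,2,3\}$ to $V\cup E$ by giving each edge the color missing from its endpoints. Every $X_e$ then contains exactly one element of each color, so the frequencies $p_i$ sum to $1$ over each color class.

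Let $\mathbf b_1,\mathbf b_2,\mathbf b_3$ be the standard basis of $\R^3$, and let $Q$ have columns $\sqrt{p_i}\,\mathbf b_{\chi(i)}$. Then $QQ^\top=I_3$, so $K=Q^\top Q$ is an orthogonal projection of rank $3$, and in particular a kernel. Its minors of order greater than $3$ vanish, and $K_{X_e}$ is diagonal. By~\eqref{eq:incl}, $\calP_K(X_e)=\det(K_{X_e})=p_ap_bp_e$ for every edge $e=ab$. Hence $\ell(K)=\ell_0(G)$.
\end{proof}

\section{Unit vectors from a kernel -- Proof of Theorem~\ref{thm:soundness}}\label{sec:soundness}

\begin{restate}{thm:soundness}
Every graph $G$ satisfies $\ell^*(G)\ge\ell_0(G)+\frac16\defect(G)$.
\end{restate}

\subsection{Two lemmas on DPPs}

\begin{lemma}\label{lem:diagonal}
For any training sample, every optimal kernel $K$ has $K_{ii}=p_i$ for all $i$.
\end{lemma}

\begin{proof}
Fix $i$ and $s>0$. Multiply the probability of each set containing $i$ by $s$, and divide all probabilities by the new total mass $1+(s-1)K_{ii}$.

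This operation takes DPPs to DPPs. On an $L$-ensemble it amounts to multiplying row $i$ and column $i$ of $L$ by $\sqrt s$. A general $\calP_K$ is the limit of the $L$-ensembles $\calP_{\lambda K}$ as $\lambda\uparrow1$, the operation is continuous, and the set of DPPs is closed.

The reweighted DPP has objective value $\ell(K)-p_i\log s+\log(1+(s-1)K_{ii})$. If $K$ is optimal, this is smallest at $s=1$, so its derivative there, $K_{ii}-p_i$, is zero.
\end{proof}

\begin{lemma}\label{lem:prob}
Let the kernel $K$ be the Gram matrix of vectors $q_1,\dots,q_N$. Let $X\subseteq[N]$ and $W=\operatorname{span}\{q_i:i\in X\}$. Then
\[
\calP_K(X)\le\det(K_X)\,\exp\Bigl(-\sum_{i=1}^N\dist(q_i,W)^2\Bigr).
\]
\end{lemma}

\begin{proof}
Let $R$ be the Gram matrix of the projections onto $W^\perp$ of the vectors $q_i$ with $i\notin X$. Then $0\preceq R\preceq K_{[N]\setminus X}\preceq I$ and $\tr R=\sum_i\dist(q_i,W)^2$. Gram determinants are squared volumes, so ``base times height'' gives $\det(K_{X\cup S})=\det(K_X)\det(R_S)$ for every $S\subseteq[N]\setminus X$. By~\eqref{eq:incl},
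\[
\calP_K(X)=\det(K_X)\sum_S(-1)^{|S|}\det(R_S)=\det(K_X)\det(I-R)\le\det(K_X)\exp(-\tr R),
\]
where the last step applies $0\le1-\lambda\le\exp(-\lambda)$ to each eigenvalue $\lambda$ of $R$.
\end{proof}

\subsection{Projecting onto the span of one training set}

\begin{proof}[Proof of Theorem~\ref{thm:soundness}]
Let $K$ be an optimal kernel for the sample of $G$. By Lemma~\ref{lem:diagonal}, it is the Gram matrix of vectors $q_i=\sqrt{p_i}\,u_i$, where the $u_i$ are unit vectors. For an edge $e=ab$, let $W_e$ be the span of $q_a,q_b,q_e$. This space has dimension $3$, because $\det(K_{X_e})\ge\calP_K(X_e)>0$.

The parallelepiped spanned by $u_a,u_b,u_e$ has a base of squared area $1-\ip{u_a}{u_b}^2$ and height at most $1$. Hence
\[
\det(K_{X_e})\le p_ap_bp_e\bigl(1-\ip{u_a}{u_b}^2\bigr)\le p_ap_bp_e\exp\bigl(-\ip{u_a}{u_b}^2\bigr),
\]
and Lemma~\ref{lem:prob} gives
\[
-\log\calP_K(X_e)\ \ge\ -\log(p_ap_bp_e)+\ip{u_a}{u_b}^2+\sum_ip_i\dist(u_i,W_e)^2 .
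\]
Let $W$ be a space $W_e$ for which the last sum is smallest, and put $d_i=\dist(u_i,W)^2$. Averaging over the edges, we obtain
\begin{equation}\label{eq:excess}
\ell^*(G)-\ell_0(G)\ \ge\ \frac1m\sum_{ab\in E}\ip{u_a}{u_b}^2+\sum_{a\in V}p_ad_a .
\end{equation}

For each vertex $a$, let $w_a$ be a unit vector of $W$ nearest to $u_a$. Then $\ip{u_a}{w_a}=\sqrt{1-d_a}\ge1-d_a$, so $\|w_a-u_a\|^2\le2d_a$. From
\[
\ip{w_a}{w_b}=\ip{u_a}{u_b}+\ip{w_a-u_a}{w_b}+\ip{u_a}{w_b-u_b}
\]
and the Cauchy--Schwarz inequality we get $\ip{w_a}{w_b}^2\le3\bigl(\ip{u_a}{u_b}^2+2d_a+2d_b\bigr)$. Identify $W$ with $\R^3$ and average over the edges. Each vertex $a$ lies on a fraction $p_a$ of them, so
\[
\defect(G)\ \le\ \frac1m\sum_{ab\in E}\ip{w_a}{w_b}^2\ \le\ \frac3m\sum_{ab\in E}\ip{u_a}{u_b}^2+6\sum_{a\in V}p_ad_a\ \le\ 6\bigl(\ell^*(G)-\ell_0(G)\bigr),
\]
where the last inequality is~\eqref{eq:excess}.
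\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

For samples built from graphs as above, with $N=2m$, the order $1/\log N$ in Theorem~\ref{thm:main} is best possible. Indeed, the kernel $\operatorname{diag}(p_1,\dots,p_N)$ proposed in~\cite[Section~8]{GJWX22} has objective value
\[
\ell_0(G)-\sum_i(1-p_i)\log(1-p_i)\ \le\ \ell_0(G)+\sum_ip_i\ =\ \ell_0(G)+3,
\]
whereas $\ell^*(G)\ge\ell_0(G)\ge\log m$. Hardness within a constant factor, a question raised in~\cite{GJWX22}, would therefore need samples of a different kind.

Our instances contain three frequent elements, $T$, $F$ and $D$, while in those of~\cite{GJWX22} every frequency is $O(1/N)$. That property is not part of their main theorem, and giving it up is what removes the expanders. Finally, we have not estimated the constant $\gamma$ of Lemma~\ref{lem:gadget}. It would be interesting to know the largest additive gap in $\ell^*$ that is NP-hard to detect for samples of triples.

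\end{document}
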